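\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\bY}{\overline{\mathcal Y}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zp}{{\mathbb Z}/p{\mathbb Z}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A short proof of Plagne's bound for sums of dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plagne's lower bound for $|\A+t\cdot\A|$ in
groups of prime order, using only the Cauchy--Davenport theorem and
Parseval's identity. The argument is the same for every $t$ and gives a
stronger result: if $t\not\equiv 0,\pm1 \pmod p$ and $\A\subset\Zp$ has
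density $c<1/18$, then $|\A+t\cdot\A|\geq(13/6-3c)|\A|-2$. This includes
the case $|t|=3$, in which the original bound is trivial.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. By the Cauchy--Davenport theorem \cite{C}, any two
non-empty subsets $\A$ and $\B$ of $\Zp$ satisfy
\begin{equation}
\label{CD}
|\A+\B|\geq\min(|\A|+|\B|-1,\,p).
\end{equation}
Equality holds for two arithmetic progressions with a common difference.
Since a dilation changes the difference of a progression, one expects a
better bound when $\B$ is a dilate $t\cdot\A=\{ta : a\in\A\}$ of $\A$.

In the integers this is well understood. For $|t|\geq2$, Hamidoune and
Plagne \cite{HP} proved that $|\X+t\cdot\X|\geq3|\X|-2$, and Bukh
\cite{BB} showed that the right coefficient is asymptotically $|t|+1$.
There is in fact a constant $w(t)$ such that
\begin{equation}
\label{integers}
|\X+t\cdot\X|\geq(|t|+1)|\X|-w(t)
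\end{equation}
for every finite non-empty $\X\subset\Z$. This is due to Cilleruelo,
Hamidoune and Serra \cite{CHS} for primes, to Du, Cao and Sun \cite{DCS}
for prime powers and products of two primes, and to Balog and Shakan
\cite{BS,Sh} in general.

The first result modulo $p$ was obtained by Plagne \cite{P}, and is
recalled below as Theorem \ref{Th1}. Later, Fiz Pontiveros \cite{FP}
reached the coefficient $|t|+1$ for sets whose density is very small in
terms of $t$, and Conlon and Lim \cite{CL} studied sets of fixed density
as $t$ tends to infinity. Neither result contains Plagne's.

The proof in \cite{P} first finds a large Fourier coefficient of $\A$.
One of two theorems of Lev \cite{Lev,Lev2} on points of a circle,
according to whether $|t|=2$ or $|t|\geq3$, then places a part of $\A$
in a short interval, and \eqref{integers} is applied to that part.

In this note we take instead a large Fourier coefficient of the sumset.
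The triangle inequality then puts all of $\A$, and all of $t\cdot\A$,
into short intervals, and the pigeonhole principle does the rest. We need
neither Lev's theorems nor any result on sums of dilates in the integers.

\section{The results in $\Zp$}
\label{secR}

For an integer $k\geq2$ and $0<c\leq1$, let $f_k(c)$ be the solution
$x\geq2$ of
\begin{equation}
\label{deff}
\begin{aligned}
3(1-cx)&=x^{3/2} &&\text{if } k=2,\\
(k+1)\sin\Big(\frac{\pi}{k+1}\Big)(1-cx)&=x^{3/2}\sin\frac{\pi}{x}
&&\text{if } k\geq3,
\end{aligned}
\end{equation}
and let $f_k(c)=2$ if there is no such solution. The main theorem of
\cite{P} is the following. It is stated there for prime powers and
products of two primes, the values of $t$ for which \eqref{integers} was
then known.

\begin{Theorem}[Plagne]
\label{Th1}
Let $t$ be an integer with $|t|\geq2$, and let $w(t)$ be any constant
for which \eqref{integers} holds. For every prime $p$ and every
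non-empty $\A\subset\Zp$, of density $c=|\A|/p$, we have
$$
|\A+t\cdot\A|\geq\min\big(f_{|t|}(c)|\A|-w(t),\,p\big).
$$
\end{Theorem}

We shall prove a bound that does not depend on $t$.

\begin{Theorem}
\label{Th2}
Let $p$ be a prime and let $t\not\equiv0,\pm1\pmod p$. Every non-empty
$\A\subset\Zp$ of density $c=|\A|/p<1/18$ satisfies
$$
|\A+t\cdot\A|\geq\Big(\frac{13}{6}-3c\Big)|\A|-2.
$$
\end{Theorem}

Since $13/6-3/35>2.08$, this has the following consequence, which
\cite{P} states for $t=\pm2$ and $|\A|<p/35000$.

\begin{Corollary}
If $t\not\equiv0,\pm1\pmod p$ and $1\leq|\A|\leq p/35$, then
$|\A+t\cdot\A|\geq2.08|\A|-2$.
\end{Corollary}

Passing from Theorem \ref{Th2} to Theorem \ref{Th1} is only a comparison
of constants.

\begin{proof}[Deduction of Theorem \ref{Th1}]
Put $f=f_{|t|}(c)$. We first check that
\begin{equation}
\label{compare}
f>2\quad\Longrightarrow\quad cf<1\ \text{ and }\ f<13/6-3c.
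\end{equation}
The function $h(u)=u^{3/2}\sin(\pi/u)$ increases for $u\geq2$, because
$u\sin(\pi/u)$ does. If $f>2$, either equation in \eqref{deff} gives
$cf<1$ and
$$
h(f)\leq\pi(1-cf)<3.15\,(1-2c).
$$
On the other hand, for $0\leq\varepsilon\leq1/6$ we have
$\sin(\pi/(2+\varepsilon))\geq\cos(\pi/26)>0.99$, so that
$$
h(2+\varepsilon)>0.99\cdot2^{3/2}\,(1+3\varepsilon/4)>2.8+2.1\varepsilon.
$$
In particular $h(13/6)>3.15>h(f)$, whence $f<13/6$. We may thus take
$\varepsilon=f-2$ and get $2.8+2.1(f-2)<3.15-6.3c$, which is
$f<13/6-3c$.

Taking a singleton in \eqref{integers} shows that $w(t)\geq|t|\geq2$;
this is all we use about $w(t)$. If $t\not\equiv0,\pm1\pmod p$, the
result now follows from \eqref{CD} when $f=2$. When $f>2$ it follows
from Theorem \ref{Th2} and \eqref{compare}, which also gives $c<1/18$.

If $t\equiv0$ or $\pm1\pmod p$, then $w(t)\geq|t|\geq p-1$. We may assume
that $\A\neq\Zp$. Then $(f-1)|\A|\leq p-1$, trivially if $f=2$ and
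because $cf<1$ otherwise. Hence $f|\A|-w(t)\leq|\A|\leq|\A+t\cdot\A|$.
\end{proof}

The proof of Theorem \ref{Th2} takes three short sections. In Section
\ref{secP1} we place $\A$ and $t\cdot\A$ in intervals of length less than
$p/3$. In Section \ref{secP2} we shrink these intervals to a length less
than $6|\A|/5$. In Section \ref{secP3} we see that this forces
$t\equiv0,\pm1\pmod p$.

Several ingredients are borrowed. Rectification by exponential sums goes
back to Freiman \cite{FF}. The inclusion behind \eqref{KK} is due to Katz
and Koester \cite{KK}, and Lev and Shkredov \cite{LSh} combined it with
\eqref{CD} to enlarge the Fourier bias of $\A$. Green and Ruzsa \cite{GR}
confined the whole of a very sparse set $\A$ to an interval by means of a
Fourier coefficient of $\A-\A$. Lemma \ref{L2} is a weak form of the
$3k-4$ theorem for distinct summands. We prove it by reducing modulo the
largest element, as Lev and Smeliansky do \cite{LSm}, and then using the
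classical argument for Freiman's theorem on sets of doubling less than
$3/2$. Finer structure theorems for $\A+\B$ modulo $p$, which we do not
use, can be found in \cite{G} and its references.

\section{Proof of Theorem \ref{Th2}: exponential sums over the sumset}
\label{secP1}

Write $\B=t\cdot\A$ and $\Scal=\A+\B$, and put
$$
n=|\A|=|\B|,\qquad s=|\Scal|,\qquad x=13/6-3c,
$$
so that $2<x<13/6$. We assume, for a contradiction, that
\begin{equation}
\label{hyp}
s<xn-2.
\end{equation}
In particular $n\geq2$.

For a subset $\Ucal$ of a finite abelian group, let
$\rho_\Ucal(d)=|\Ucal\cap(\Ucal+d)|$. This function is positive exactly
on $\Ucal-\Ucal$, and its values add up to $|\Ucal|^2$. We also set
$$
\widehat{1_\Scal}(r)=\sum_{z\in\Scal}e^{2\pi irz/p},\qquad
M=\max_{1\leq r\leq p-1}|\widehat{1_\Scal}(r)|.
$$
Multiplying $\A$ by a non-zero residue multiplies $\B$ and $\Scal$ by the
same residue, so we may suppose that $M=|\widehat{1_\Scal}(1)|$.

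\begin{Lemma}
\label{L1}
Every element of $(\A-\A)\cup(\B-\B)$ has a representative in the
interval $(-p/3,p/3)$.
\end{Lemma}

\begin{proof}
The set $\Scal\cap(\Scal+d)$ contains $(\A\cap(\A+d))+\B$. As $2n<p$,
it follows from \eqref{CD} that
\begin{equation}
\label{KK}
\rho_\Scal(d)\geq n-1+\rho_\A(d)\geq n\qquad\text{for } d\in\A-\A.
\end{equation}
In the same way, $\rho_\Scal(d)\geq n$ for $d\in\B-\B$.

Put $\nu=n-1/2$. We square the first inequality in \eqref{KK} and sum it
over $\A-\A$. Since $\rho_\A(d)^2\geq\rho_\A(d)$ and $|\A-\A|\geq2n-1$,
we get
\begin{align*}
\sum_{d}\rho_\Scal(d)^2
&\geq\sum_{d\in\A-\A}\big((n-1)^2+(2n-1)\rho_\A(d)\big)\\
&\geq(2n-1)\big((n-1)^2+n^2\big)\geq4\nu^3.
\end{align*}
The Fourier transform of $\rho_\Scal$ is $|\widehat{1_\Scal}|^2$, so
Parseval's identity gives
\begin{equation}
\label{large}
4\nu^3\leq\frac1p\sum_{r=0}^{p-1}|\widehat{1_\Scal}(r)|^4
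\leq\frac{s^4}{p}+M^2s.
\end{equation}

Now let $d\in(\A-\A)\cup(\B-\B)$. The sets $\Scal$ and $\Scal+d$ share at
least $n$ elements. These cancel when we subtract the two exponential
sums, and therefore
$$
|e^{2\pi id/p}-1|\,M
=\Big|\sum_{z\in\Scal+d}e^{2\pi iz/p}-\sum_{z\in\Scal}e^{2\pi iz/p}\Big|
\leq2(s-n).
$$
Suppose that $d$ has no representative in $(-p/3,p/3)$. Then
$|e^{2\pi id/p}-1|\geq\sqrt3$, and so $M^2\leq\frac43(s-n)^2$. By
\eqref{hyp} we have $s<x\nu$, hence $s-n<(x-1)\nu$, and clearly
$\nu/p<c$. Dividing \eqref{large} by $\nu^3$ gives
$$
4<cx^4+\tfrac43\,x(x-1)^2.
$$
But $x^4<24$ and, writing $\varepsilon=x-2=1/6-3c$,
$$
x(x-1)^2=2+5\varepsilon+4\varepsilon^2+\varepsilon^3<2+6\varepsilon=3-18c.
$$
Thus $4<24c+\frac43(3-18c)=4$, which is absurd.
\end{proof}

\section{Proof of Theorem \ref{Th2} continued: passing to the integers}
\label{secP2}

Fix $a\in\A$ and use Lemma \ref{L1} to represent the elements of $\A-a$
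by integers in $(-p/3,p/3)$. If $u$ and $v$ are two of these integers,
the lemma also gives $u-v\equiv z\pmod p$ for some $z$ with $|z|<p/3$.
Since $|u-v-z|<p$, we have $u-v=z$, so $|u-v|<p/3$. The same applies
to $\B$.

Consequently, $\A$ and $\B$ are translates of the reductions modulo $p$
of two sets of $n$ integers $\X,\Y\subset[0,p/3)$, both containing $0$.
We divide $\X$ and $\Y$ by $\gcd(\X\cup\Y)$, which amounts to one more
dilation of $\A$ and $\B$ by a common non-zero residue. We may thus
assume that $\gcd(\X\cup\Y)=1$. As $\X+\Y\subset[0,p)$, we have
$|\X+\Y|=s$, and \eqref{hyp} yields
\begin{equation}
\label{hypZ}
|\X+\Y|-n<\tfrac76(n-1).
\end{equation}

\begin{Lemma}
\label{L2}
The largest element $\ell$ of $\X\cup\Y$ satisfies $\ell<\frac65(n-1)$.
\end{Lemma}

\begin{proof}
The two sets play symmetric roles here, so suppose that $\ell\in\X$. Put
$m=n-1$ and denote reduction modulo $\ell$ by a bar. Then $|\bX|=m$ and
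$|\bY|\geq m$. None of the $n$ sums $\ell+y$, with $y\in\Y$, is the least
element of $\X+\Y$ in its class modulo $\ell$, since $y\in\X+\Y$. Hence
$|\bX+\bY|<7m/6$ by \eqref{hypZ}.

For $y,y'\in\bY$, both $\bX+y$ and $\bX+y'$ lie in $\bX+\bY$, so they
share more than $2m-7m/6$ elements. In other words,
\begin{equation}
\label{popular}
\rho_{\bX}(d)>5m/6\qquad\text{for } d\in\bY-\bY.
\end{equation}
In particular $\bY-\bY\subset\bX-\bX$, and the same argument gives the
reverse inclusion. Call this common difference set $H$.

If $u,v\in H$, then by \eqref{popular} each of $\bX+u$ and $\bX+v$
contains more than half of $\bX$. These two sets therefore meet, and
$u-v\in H$. So $H$ is a subgroup. It contains $\bX\cup\bY$, which
generates $\Z/\ell\Z$, and hence $|H|=\ell$. Summing \eqref{popular} over
$H$ gives $m^2>5m\ell/6$.
\end{proof}

\section{Proof of Theorem \ref{Th2} concluded: the dilation}
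\label{secP3}

It remains to use the relation $\B=t\cdot\A$. Put $J=2(n-1)-\ell$. By
Lemma \ref{L2}, we have $J>2\ell/3>0$.

For $1\leq j\leq J$, the sets $\X$ and $\X+j$ lie in
$\{0,1,\dots,2n-2\}$ and have $n$ elements each, so they meet. Modulo
$p$, this gives $j\in\A-\A$, and then $tj\in\B-\B$. There is therefore an
integer $u_j$ with
$$
u_j\equiv tj\pmod p,\qquad|u_j|\leq\ell.
$$
For $1\leq j<J$, the integer $u_{j+1}-u_j-u_1$ is a multiple of $p$ of
absolute value at most $3\ell<p$, so it vanishes. Thus $u_J=Ju_1$, and
$|u_1|\leq\ell/J<3/2$. It follows that $t\equiv u_1\in\{0,1,-1\}$ modulo
$p$, contrary to our hypothesis. This proves Theorem \ref{Th2}, and with
it Theorem \ref{Th1}. \qed

\begin{Remark}
\upshape
A reader who grants \eqref{integers}, as is done in \cite{P}, and wants
only Theorem \ref{Th1} can skip Lemma \ref{L2} and the argument above.
Put $N=|t|+1$. We may assume that $N\neq4$, since $f_3$ is identically
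$2$. Cover $[0,p/3)$ by $\lceil N/3\rceil\leq3N/7$ half-open intervals of
length $p/N$. One of them contains a part $\X_0$ of $\X$ with
$N|\X_0|\geq7n/3$. The set $\X_0+t\cdot\X_0$ has diameter less than $p$,
so \eqref{integers} gives $s\geq7n/3-w(t)$. By \eqref{compare}, this is
more than Theorem \ref{Th1} requires.
\end{Remark}

\end{document}
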